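\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\un}{\mathbb I}
\newcommand{\ep}{\hfill$\blacksquare$\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{A Short Proof of Joye's Adiabatic Theorem\\ with a Gap Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joye proved that the adiabatic evolution generated by an analytic family of
operators with isolated, possibly non-semisimple, eigenvalues is approximated to
exponential accuracy by an evolution that follows a set of superadiabatic
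projectors. We give a short proof of this theorem, for the same projectors and
the same approximation, using only textbook results.

The growth caused by an eigennilpotent $N(t)$ is controlled by differentiating
the vectors $y,Ny,N^2y,\dots$ along a solution $y$ and applying Gronwall's
inequality. This replaces the structure theory of analytic nilpotents, and it
yields the optimal growth exponent. The exponential estimate on the iterative
scheme is derived from a single contraction inequality.
\end{abstract}

\section{Introduction}

Slowly driven open systems lead to linear evolution equations whose generators
are neither self-adjoint nor diagonalizable. After a rescaling of time, such an
equation reads
\begin{equation}\label{evol}
i\eps\,\partial_tU(t,s)=H(t)U(t,s),\qquad U(s,s)=\un,\qquad 0\le s\le t\le 1,
\end{equation}
in a Banach space $\cB$, and one wants to describe $U$ as $\eps\to0^+$. We
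suppose that $H(t)$ is analytic in $t$ and has eigenvalues
$\lambda_1(t),\dots,\lambda_n(t)$ of finite multiplicity, each separated by a
gap from the remaining spectrum. Their eigenprojectors $P_j$ and
eigennilpotents $D_j$ are related by $HP_j=\lambda_jP_j+D_j$.

For self-adjoint $H$, the evolution follows the $P_j$ up to $O(\eps)$
\cite{k50}. It follows slightly deformed, superadiabatic projectors up to
$O(e^{-\kappa/\eps})$ \cite{berry}, \cite{n}, \cite{jp}. Adiabatic theorems for
dissipative generators are proved in \cite{nr}, \cite{afgg}, \cite{sch}. The last
of these allows $D_j\neq0$, under a stability assumption that keeps $U$ bounded.
Without such an assumption, the eigennilpotents may amplify solutions by a factor
$e^{c/\eps^\beta}$, and the $P_j$ are in general no longer followed. Joye \cite{j}
showed that one can always take $\beta<1$, so that exponential accuracy beats
this amplification. He deduced that $U$ is exponentially close, on the scale set
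by the dynamical phases, to an evolution $V$ which follows the superadiabatic
projectors exactly. Our purpose is to give a simpler proof of this result,
stated as Theorem \ref{main} below.

The only earlier proof we know is that of \cite{j}, and its main step is the
bound on evolutions generated by nilpotents. There, the nilpotent is conjugated to
a constant one by a meromorphic similarity, supplied by the theory in
\cite{baum}. A Dyson series is estimated away from the singularities of the
similarity. Small intervals around the singularities are treated separately,
and their length is optimized. To apply this bound, $V$ is transported to fixed
subspaces, where the nilpotent depends on $\eps$. The exponential estimate on the
iterative scheme is quoted from \cite{jp}.

We use no normal form, so there are no singular points to treat. The powers of
$N(t)$ are as smooth as $N(t)$, even where its Jordan structure changes, and
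applying them to a solution gives a closed system whose coefficients can be scaled
down to size $\eps^{-\beta}$. This works in $\cB$ itself with $N=D_j$, so no
transport is needed either. We also prove the estimate on the iterative scheme,
by observing that one step is a contraction if the complex neighbourhood of
$[0,1]$ is allowed to shrink by $O(\eps)$.

Several ideas are borrowed. The scheme is that of Joye and Pfister \cite{jp}, whose
analysis also rests on Cauchy's inequality. Making $O(1/\eps)$ steps, each costing a
width $O(\eps)$, is Neishtadt's device in averaging theory \cite{nei}. Norms
built from weighted powers of a fixed operator are classical, see \cite{rota}. Ours
is a coordinate-free counterpart of the shearing transformations of asymptotic
theory \cite{w}, and the scale of our weights already occurs in
\cite[Lemma 4.2]{j}. Jordan forms are also avoided by the symmetrizers used for
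weakly hyperbolic systems \cite{cnr}, and by the method of freezing \cite{v}. For
$m\times m$ nilpotents the latter gives $\beta=m/(m+1)$, while we get
$\beta\le(m-1)/m$. The intertwining argument goes back to Kato \cite{k50}. The
treatment of the remaining spectrum and the final comparison of $U$ with $V$ are
essentially those of \cite{j}.

We illustrate the main idea below, and state the theorem in Section \ref{mr}.
Section \ref{pe} lists the standard facts on evolution equations that we use.
Sections \ref{ng} and \ref{is}, which are independent, deal with nilpotents and
with the iteration. They are combined in Section \ref{ap}.

\subsection{About the growth caused by nilpotents}\label{ex}

Suppose $i\eps y'=N(t)y$ with $N(t)^2\equiv0$. The singular term drops out of the
derivative of $Ny$, leaving $(Ny)'=N'y$. With $v=\eps^{-1/2}Ny$ we get
\[
y'=-i\eps^{-1/2}v,\qquad v'=\eps^{-1/2}N'y .
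\]
The coefficients are now $O(\eps^{-1/2})$, so $y$ grows at most like
$e^{c/\sqrt\eps}$. When $N^\nu\equiv0$, the same computation will give the exponent
$\beta=1-1/\nu$.

This exponent cannot be lowered, as a variant of the model in \cite[Section 1.1]{j}
shows. On $\mathbb C^\nu$, $\nu\ge2$, let $Je_1=0$, $Ee_1=-i^\nu e_\nu$, and
$Je_m=e_{m-1}$, $Ee_m=0$ for $m\ge2$. For the nilpotent generator
$H(t)=e^{-itE}Je^{itE}$ one has
\[
U(t,0)=e^{-itE}e^{-it(J-\eps E)/\eps}.
\]
The characteristic polynomial of $J-\eps E$ is $x^\nu-i^\nu\eps$, which vanishes at
$i\eps^{1/\nu}$. Hence $\|U(1,0)\|\ge e^{-\|E\|}\exp(\eps^{-(1-1/\nu)})$.

\section{Main Result}\label{mr}

Write $S_r=\{z\in\mathbb C: \mathrm{dist}(z,[0,1])<r\}$. Throughout, $j$ runs over
$1,\dots,n$ and $k$ over $0,\dots,n$.

\head{H1:} For some $a>0$, the operators $H(z)$, $z\in S_a$, are closed and have the
same dense domain $\cD\subset\cB$, and $H(\cdot)\ffi$ is analytic for each
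$\ffi\in\cD$.

\head{H2:} For $t\in[0,1]$, $H(t)$ has $n$ distinct, continuously labelled
eigenvalues $\lambda_j(t)$ of constant finite algebraic multiplicities $m_j$. Each
lies at distance at least $G>0$ from the rest of the spectrum of $H(t)$.

\medskip
Let $\Gamma$ be the positively oriented circle $|w|=G/3$, and put
\begin{gather*}
R_j(t,w)=(H(t)-\lambda_j(t)-w)^{-1},\qquad
P_j=-\frac1{2\pi i}\oint_\Gamma R_j\,dw,\\
D_j=(H-\lambda_j)P_j,\qquad P=\sum_jP_j,\qquad P_0=\un-P.
\end{gather*}
Under {\bf H1}, the resolvent $(H(z)-\zeta)^{-1}$ exists on an open set of pairs
$(z,\zeta)$ and is analytic there \cite[Ch.~VII, \S\S1--2]{k}. Thus the bounded
operators $P_j$ and $HP_j$ extend analytically to a neighbourhood of $[0,1]$, and so
do $\lambda_j=\mathrm{tr}(HP_j)/m_j$ and $D_j$. By compactness, we may decrease $a$
so that all of these, as well as $R_j(\cdot,w)$, are analytic in $S_a$, with
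\begin{equation}\label{M}
\|R_j(z,w)\|\le M,\qquad z\in S_a,\ w\in\Gamma .
\end{equation}
Let $\nu_j\le m_j$ be the least positive integer with $D_j(t)^{\nu_j}\equiv0$.

\head{H3:} Let $H_0=P_0HP_0=H-HP$, with domain $\cD$. For some $C^1$ function
$\lambda_0:[0,1]\to\mathbb C$, each operator $-i(H_0(t)-\lambda_0(t))$ is the
generator of a strongly continuous semigroup of contractions.

\medskip
The approximation is built as in \cite{jp}, \cite{j}. Starting from $K^{-1}=0$
(the superscript is an index), set for $q\ge0$
\begin{equation}\label{scheme}
\begin{aligned}
H^q&=H-\eps K^{q-1},&
P_j^q&=-\frac1{2\pi i}\oint_\Gamma(H^q-\lambda_j-w)^{-1}dw,\\
P_0^q&=\un-\sum_jP_j^q,\qquad& K^q&=i\sum_k(P_k^q)'P_k^q .
\end{aligned}
\end{equation}
Then define $V^q$, $W^q$ and $\Phi^q$ by
\begin{gather}
i\eps\,\partial_tV^q(t,s)=(H^q(t)+\eps K^q(t))V^q(t,s),\qquad V^q(s,s)=\un,
\label{V}\\
i(W^q)'=K^qW^q,\qquad W^q(0)=\un,\qquad
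\Phi^q(t,s)=W^q(t)^{-1}V^q(t,s)W^q(s).\label{W}
\end{gather}
Equations (\ref{evol}) and (\ref{V}) are understood strongly on $\cD$. Finally, let
$\omega=\max_k\Im\lambda_k$ and
\[
\widehat U(t,s)=e^{-\frac1\eps\int_s^t\omega}\,U(t,s),\qquad
\widehat V^q(t,s)=e^{-\frac1\eps\int_s^t\omega}\,V^q(t,s).
\]

\begin{thm}[Joye]\label{main}
Under {\bf H1}--{\bf H3} there is $g_0>0$ with the following property. Fix
$0<\kappa<g\le g_0$ and let $q=q^*(\eps)$ be the integer part of $g/\eps$. For all
small $\eps>0$ the operators (\ref{scheme})--(\ref{W}) are well defined, and the
following hold for $0\le s\le t\le1$, with constants independent of $\eps,s,t$.

\smallskip\noindent
a) The $P_k^q$ are projectors, $P_k^q(t)=P_k(t)+O(\eps)$, and
\begin{equation}\label{inter}
V^q(t,s)P_k^q(s)=P_k^q(t)V^q(t,s).
\end{equation}
In the factorization $V^q(t,0)=W^q(t)\Phi^q(t,0)$, the operator $\Phi^q$ commutes with
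$P_k^q(0)$, and $W^q(t)P_k^q(0)=P_k^q(t)W^q(t)$.

\smallskip\noindent
b) Let $\beta_0=0$ and $\beta_j=1-1/\nu_j$. There are $c_k>0$ and $d_k\ge0$, with
$d_0=0$, such that
\begin{equation}\label{growth}
\|V^q(t,s)P_k^q(s)\|\le c_k\,e^{d_k/\eps^{\beta_k}}\,
e^{\frac1\eps\int_s^t\Im\lambda_k}.
\end{equation}

\noindent
c) If $D_j\equiv0$, one can take $d_j=0$. Otherwise one cannot, even when the
initial time $s<1$ is kept fixed.

\smallskip\noindent
d) The error satisfies
\[
\|(\widehat U(t,s)-\widehat V^q(t,s))P_k^q(s)\|\le
2(t-s)e^{-\kappa/\eps}\sup_{s\le r\le t}\|\widehat V^q(r,s)P_k^q(s)\| .
\]
\end{thm}

\begin{cor}\label{cor}
In the same setting, for some $d\ge0$ and $0<\beta<1$,
\[
\widehat U(t,s)=\widehat V^q(t,s)+O((t-s)e^{-\kappa/\eps}),\qquad
\widehat V^q(t,s)=O(e^{d/\eps^\beta}).
\]
\end{cor}

\head{Remarks:}\\
i) The case $s=0$ gives Theorem 2.1 and Corollary 2.1 of \cite{j}. The exponents
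$\beta_j<1$ are left unspecified there. The value $1-1/\nu$ is announced without proof
in a remark following \cite[Proposition 4.1]{j}, under an extra condition at $t=0,1$.
It is optimal by Section \ref{ex}, where $P_1=\un$ and $V^q=U$.\\
ii) In the arXiv version of \cite{j}, {\bf H3} is printed with $H_0+\lambda_0$, but it
is used through the bound (\ref{U0}) below, which corresponds to our sign. With the
other sign, (\ref{growth}) would fail for $H=\mathrm{diag}(0,1)$, $\lambda_1=1$,
$\lambda_0=-i$. We do not need the invertibility condition included there in
{\bf H3}.\\
iii) Part c) concerns bounds valid for all $t$. Nothing of the kind holds at a single
time: $H(t)=(2t-1)J$ gives $V^q(1,0)=\un$.

\section{Preliminary Estimates}\label{pe}

We use Kato's existence theorem in the following form
\cite[Ch.~5, Theorem 4.8]{p}. Let $A(t)$, $t\in[0,1]$, have a common dense domain
$\cD$, with $A(\cdot)\ffi$ of class $C^1$ for $\ffi\in\cD$. Suppose that $-iA(t)$
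generates a strongly continuous semigroup with
$\|e^{-i\tau A(t)}\|\le e^{\gamma\tau}$, where $\gamma$ is independent of $t$. Then
there is a unique strongly continuous evolution $T(t,s)$, $s\le t$, which preserves
$\cD$ and is such that, for $\ffi\in\cD$, $T(t,s)\ffi$ is $C^1$ in each variable and
\[
i\partial_tT(t,s)\ffi=A(t)T(t,s)\ffi,\qquad
i\partial_sT(t,s)\ffi=-T(t,s)A(s)\ffi .
\]
It satisfies $\|T(t,s)\|\le e^{\gamma(t-s)}$. The hypotheses persist, with a larger
$\gamma$, when a $C^1$ family of bounded operators is added to $A$
\cite[Ch.~3, Theorem 1.1]{p}.

By {\bf H3}, the theorem applies to $(H_0-\lambda_0)/\eps$ with $\gamma=0$. So the
evolution $U_0$ associated with $H_0/\eps$ obeys
\begin{equation}\label{U0}
\|U_0(t,s)\|\le e^{\frac1\eps\int_s^t\Im\lambda_0}.
\end{equation}
By bounded perturbation, $U$ exists, and so does $V^q$ once $K^{q-1}$ and $K^q$ are
known to be bounded and analytic.

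If $u$ is a $C^1$ function taking its values in $\cD$, and $iu'=Au+f$ with $f$
continuous, then differentiating $r\mapsto T(t,r)u(r)$ gives Duhamel's formula
\begin{equation}\label{duh}
u(t)=T(t,s)u(s)-i\int_s^tT(t,r)f(r)\,dr .
\end{equation}
In particular, for a $C^1$ family $Q(t)$ of bounded operators preserving $\cD$,
\begin{equation}\label{comm}
iQ'=[A,Q]\ \mbox{ on }\cD\quad\Longrightarrow\quad Q(t)T(t,s)=T(t,s)Q(s),
\end{equation}
because $u(t)=Q(t)T(t,s)\ffi$ then solves $iu'=Au$ for every $\ffi\in\cD$.

\section{Nilpotent Generators}\label{ng}

We consider $C^1$ solutions $y:[s,1]\to\cB$ of
\begin{equation}\label{nil}
i\eps y'=(N(t)+\eps B(t))y,\qquad 0<\eps\le1,
\end{equation}
under the following assumption.

\head{N:} $N$ is a $C^1$ family of bounded operators on $[0,1]$, independent of
$\eps$, with $N(t)^\nu\equiv0$ for some $\nu\ge1$. The family $B$ is continuous and
may depend on $\eps$, but $\|B(t)\|\le\mu$ for a fixed $\mu$.

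\begin{prop}\label{upper}
Assume {\bf N} and let $\beta=1-1/\nu$. There is a constant $d$, depending only on
$N$, $\nu$ and $\mu$, such that
\[
\|y(t)\|\le e^{d/\eps^\beta}\|y(s)\|,\qquad 0\le s\le t\le1 .
\]
\end{prop}

For $N\equiv0$ we can take $\nu=1$, and the bound is uniform in $\eps$. In the
opposite direction we have

\begin{lem}\label{lower}
Assume {\bf N}, with $N$ analytic on $[0,1]$ and not identically zero. Fix $s<1$, and
let $N_*$ be the first non-zero Taylor coefficient of $N$ at $s$. If $y_\eps$ solves
(\ref{nil}) and $y_\eps(s)\to\ffi$ as $\eps\to0$, where $N_*\ffi\ne0$, then
$\sup_{s\le t\le1}\|y_\eps(t)\|\to\infty$.
\end{lem}

\head{Proof of Proposition \ref{upper}:}
Put $y_m=\eps^{-m/\nu}N^my$, so that $y_0=y$ and $y_\nu=0$. By (\ref{nil}),
\begin{equation}\label{chain}
y_m'=-i\eps^{-\beta}y_{m+1}+\eps^{-m/\nu}\big((N^m)'-iN^mB\big)y_0,
\qquad 0\le m<\nu .
\end{equation}
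For these $m$ we have $\eps^{-m/\nu}\le\eps^{-\beta}$. Therefore, with
$F=\max_{m<\nu}\|y_m\|$ and a constant $c=c(N,\nu,\mu)$,
\[
F(s)\le c\,\eps^{-\beta}\|y(s)\|,\qquad
F(t)\le F(s)+c\,\eps^{-\beta}\int_s^tF(r)\,dr .
\]
Gronwall's inequality gives
\[
\|y(t)\|\le F(t)\le c\,\eps^{-\beta}e^{c/\eps^\beta}\|y(s)\|
\le e^{2c/\eps^\beta}\|y(s)\|,
\]
which is the claim with $d=2c$.\ep

\head{Proof of Lemma \ref{lower}:}
Write $N(s+h)=h^p(N_*+O(h))$ with $p\ge0$. Since $N_*=\lim_{h\to0}h^{-p}N(s+h)$, we
have $N_*^\nu=0$. Let $\delta=\eps^{1/(p+1)}$ and
$x_\eps(\tau)=y_\eps(s+\delta\tau)$. On any fixed interval $[0,\tau_0]$, equation
(\ref{nil}) becomes, for small $\eps$,
\[
ix_\eps'=(\tau^pN_*+O(\delta))x_\eps .
\]
Solutions of a linear equation depend continuously on its coefficients and initial
value, so for every $\tau\ge0$
\[
\lim_{\eps\to0}x_\eps(\tau)=\exp\Big(-i\frac{\tau^{p+1}}{p+1}N_*\Big)\ffi .
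\]
The right side is a polynomial in $\tau$. It is not constant, because $N_*\ffi\ne0$,
so it is unbounded on $[0,\infty)$. The lemma follows.\ep

\section{Iterative Scheme}\label{is}

Only {\bf H1} and {\bf H2} are needed in this section.

\begin{prop}\label{iter}
There are $b,g_0,\eps_0>0$ such that, for $\eps\le\eps_0$ and $0\le q\le g_0/\eps$, the
operators $P_k^q$ and $K^q$ are well defined and analytic near $[0,1]$, and on $[0,1]$
\begin{equation}\label{K}
\|K^q\|\le2b,\qquad \|K^q-K^{q-1}\|\le b\,e^{-q}.
\end{equation}
Moreover, uniformly in these $q$ and in $t\in[0,1]$,
\begin{equation}\label{close}
P_k^q=P_k+O(\eps),\qquad (H^q-\lambda_j)P_j^q=D_j+O(\eps).
\end{equation}
\end{prop}

\head{Proof:}
For $0<r\le a$ let $\|X\|_r=\sup_{z\in S_r}\|X(z)\|$. Call an analytic family $X$ of
bounded operators {\em small on $S_r$} if $\|X\|_r\le1/(2M)$. For such $X$ and
$w\in\Gamma$, (\ref{M}) shows that
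\[
R_j[X]:=(H-X-\lambda_j-w)^{-1}=R_j(\un-XR_j)^{-1}
\]
is analytic on $S_r$ and bounded by $2M$. Define
\[
P_j[X]=-\frac1{2\pi i}\oint_\Gamma R_j[X]\,dw,\quad
P_0[X]=\un-\sum_jP_j[X],\quad
K[X]=i\sum_kP_k[X]'P_k[X].
\]
The scheme (\ref{scheme}) then reads $P_k^q=P_k[\eps K^{q-1}]$ and
$K^q=K[\eps K^{q-1}]$.

Let $X$ and $Y$ be small on $S_r$. Since $R_j[X]-R_j[Y]=R_j[X](X-Y)R_j[Y]$, there is a
constant $L=L(n,G,M)$ with
\begin{equation}\label{lip}
\|P_k[X]\|_r\le L,\qquad \|P_k[X]-P_k[Y]\|_r\le L\|X-Y\|_r .
\end{equation}
We apply Cauchy's inequality $\|F'\|_{r-h}\le\|F\|_r/h$, $0<h<r$, to both derivatives in
\[
K[X]-K[Y]=i\sum_k\Big((P_k[X]-P_k[Y])'P_k[X]+P_k[Y]'(P_k[X]-P_k[Y])\Big).
\]
With $C=2(n+1)L^2$, this gives the contraction inequality
\begin{equation}\label{contr}
\|K[X]-K[Y]\|_{r-h}\le\frac Ch\,\|X-Y\|_r .
\end{equation}
In the same way, $\|K^0\|_{a/2}\le C/a=:b$. Now choose
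\[
h=eC\eps,\qquad r_q=\frac a2-qh,\qquad g_0=\frac a{4eC},\qquad \eps_0=\frac1{4Mb},
\]
so that $r_q\ge a/4$ for $q\le g_0/\eps$. We claim that, for these $q$, $K^q$ is
analytic on $S_{r_q}$ and
\[
\|K^q-K^{q-1}\|_{r_q}\le b\,e^{-q}.
\]
This holds for $q=0$. If it holds up to $q$, summing the geometric series bounds
$\|K^q\|_{r_q}$ and $\|K^{q-1}\|_{r_q}$ by $2b$. Hence $\eps K^q$ and $\eps K^{q-1}$ are
small on $S_{r_q}$. If $q+1\le g_0/\eps$, then (\ref{contr}) gives the claim for $q+1$,
because $C\eps/h=1/e$. This proves (\ref{K}).

Finally, take $X=\eps K^{q-1}$, which is bounded by $2b\eps$. The first relation in
(\ref{close}) is (\ref{lip}) with $Y=0$. The second follows from
\[
(H-X-\lambda_j)P_j[X]-D_j=-\frac1{2\pi i}\oint_\Gamma w\,(R_j[X]-R_j)\,dw
\]
and $\|R_j[X]-R_j\|\le2M^2\|X\|$.\ep

From now on $q=q^*(\eps)>g/\eps-1$ with $0<g\le g_0$. Then
$\Delta=K^q-K^{q-1}$ satisfies
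\begin{equation}\label{Delta}
H^q+\eps K^q=H+\eps\Delta,\qquad \sup_{[0,1]}\|\Delta\|\le eb\,e^{-g/\eps}.
\end{equation}

\head{Remark:} The particular value of $g_0$ plays no further role. Section \ref{ap}
applies to any $g$ for which $K^{q-1}$ and $K^q$ are analytic and uniformly bounded, with
$\Delta=O(e^{-g/\eps})$. So it also covers the value of $g$ used in \cite{j}.

\section{The Approximation}\label{ap}

\head{Proof of Theorem \ref{main} a):}
For $t\in[0,1]$, the $P_j^q$ are Riesz projectors of $H^q$ for disjoint discs. So all
the $P_k^q$ preserve $\cD$, commute with $H^q$, and satisfy
$P_k^qP_l^q=\delta_{kl}P_k^q$. Differentiating this relation, and using
$\sum_lP_l^q=\un$, we find
\[
K^qP_k^q=i(P_k^q)'P_k^q,\qquad P_k^qK^q=i(P_k^q)'P_k^q-i(P_k^q)' .
\]
Hence, on $\cD$,
\[
i(P_k^q)'=[K^q,P_k^q]=[\eps^{-1}H^q+K^q,P_k^q].
\]
By (\ref{comm}), both $W^q$ and $V^q$ intertwine the $P_k^q$. The operator $W^q$ is
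invertible, its generator being bounded, and it follows that $\Phi^q$ commutes with
$P_k^q(0)$. The estimate on $P_k^q-P_k$ is contained in (\ref{close}).\ep

\head{Proof of b):}
Let $\ffi\in\cD$ and $u(t)=V^q(t,s)P_k^q(s)\ffi$. Then $u=P_k^qu$ by (\ref{inter}),
and $\|u(s)\|\le L\|\ffi\|$.

If $k=0$, then $PP_0=0$ gives $Hu=H_0u+HP(P_0^q-P_0)u$. By (\ref{Delta}),
\[
i\eps u'=(H_0+\eps B_0)u,\qquad B_0=\Delta+\eps^{-1}HP(P_0^q-P_0).
\]
If $k=j\ge1$, then $H^qu=\lambda_ju+(H^q-\lambda_j)P_j^qu$. So
$y(t)=e^{\frac i\eps\int_s^t\lambda_j}u(t)$ solves
\begin{equation}\label{y}
i\eps y'=(D_j+\eps B_j)y,\qquad
B_j=K^q+\eps^{-1}\big((H^q-\lambda_j)P_j^q-D_j\big).
\end{equation}
By Proposition \ref{iter} and the boundedness of $HP$, all the $B_k$ are continuous in
$t$ and bounded by a constant $\mu$ independent of $\eps$.

For $k=0$, (\ref{duh}) and (\ref{U0}) show that
$F(t)=e^{-\frac1\eps\int_s^t\Im\lambda_0}\|u(t)\|$ satisfies
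$F(t)\le F(s)+\mu\int_s^tF$. Thus $F(t)\le Le^\mu\|\ffi\|$. For $k=j$, Proposition
\ref{upper} applied to (\ref{y}) gives $\|y(t)\|\le Le^{d_j/\eps^{\beta_j}}\|\ffi\|$.
Since $\cD$ is dense, (\ref{growth}) follows in both cases.\ep

\head{Proof of c):}
If $D_j\equiv0$, then $\beta_j=0$ and the factor $e^{d_j}$ can be absorbed in $c_j$.
Otherwise fix $s<1$, and let $N_*$ be the first non-zero Taylor coefficient of $D_j$ at
$s$. From $D_j=D_jP_j$ we get $N_*=N_*P_j(s)$. So there is
$\ffi\in P_j(s)\cB\subset\cD$ with $N_*\ffi\ne0$. The corresponding solution of
(\ref{y}) has $y(s)=P_j^q(s)\ffi\to\ffi$ as $\eps\to0$, and Lemma \ref{lower} yields
\[
\sup_{s\le t\le1}e^{-\frac1\eps\int_s^t\Im\lambda_j}\|V^q(t,s)P_j^q(s)\ffi\|
\longrightarrow\infty .
\]
This rules out (\ref{growth}) with $d_j=0$.\ep

\subsection{End of the Proof}

It remains to prove d) and the corollary. Summing (\ref{growth}) over $k$ gives
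$\|\widehat V^q(t,r)\|\le ce^{d/\eps^\beta}$ for some $c,d$ and $0<\beta<1$. As
$\kappa<g$, (\ref{Delta}) implies that for small $\eps$
\begin{equation}\label{kernel}
\|\widehat V^q(t,r)\Delta(r)\|\le e^{-\kappa/\eps}\le\tfrac12,
\qquad 0\le r\le t\le1 .
\end{equation}
Formula (\ref{duh}), with $T=V^q$, $u=U(\cdot,s)\ffi$ and $f=-\Delta u$, gives
\begin{equation}\label{UV}
\widehat U(t,s)\ffi=\widehat V^q(t,s)\ffi
+i\int_s^t\widehat V^q(t,r)\Delta(r)\widehat U(r,s)\ffi\,dr
\end{equation}
for $\ffi\in\cD$, and by density for all $\ffi\in\cB$. Consider the finite numbers
\[
m_U=\sup_{s\le r\le t}\|\widehat U(r,s)P_k^q(s)\|,\qquad
m_V=\sup_{s\le r\le t}\|\widehat V^q(r,s)P_k^q(s)\| .
\]
By (\ref{kernel}) and (\ref{UV}), $m_U\le m_V+m_U/2$, that is, $m_U\le2m_V$. Using
(\ref{UV}) once more,
\[
\|(\widehat U(t,s)-\widehat V^q(t,s))P_k^q(s)\|\le(t-s)e^{-\kappa/\eps}m_U
\le2(t-s)e^{-\kappa/\eps}m_V,
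\]
which is d). For Corollary \ref{cor}, apply d) with some $\kappa'\in(\kappa,g)$, bound
$m_V$ by (\ref{growth}), and sum over $k$.\ep

\begin{thebibliography}{99}

\bibitem{afgg} J.E. Avron, M. Fraas, G.M. Graf, P. Grech, Adiabatic theorems for
generators of contracting evolutions, {\em Commun. Math. Phys.} {\bf 314} (2012)
163--191.

\bibitem{baum} H. Baumg\"artel, {\em Analytic Perturbation Theory for Matrices and
Operators}, Birkh\"auser, 1985.

\bibitem{berry} M.V. Berry, Histories of adiabatic quantum transitions,
{\em Proc. Roy. Soc. London A} {\bf 429} (1990) 61--72.

\bibitem{cnr} F. Colombini, T. Nishitani, J. Rauch, Weakly hyperbolic systems by
symmetrization, arXiv:1508.03945.

\bibitem{j} A. Joye, General adiabatic evolution with a gap condition,
{\em Commun. Math. Phys.} {\bf 275} (2007) 139--162. Numbering refers to
arXiv:math-ph/0608059.

\bibitem{jp} A. Joye, C.-E. Pfister, Superadiabatic evolution and adiabatic transition
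probability between two nondegenerate levels isolated in the spectrum,
{\em J. Math. Phys.} {\bf 34} (1993) 454--479.

\bibitem{k50} T. Kato, On the adiabatic theorem of quantum mechanics,
{\em J. Phys. Soc. Japan} {\bf 5} (1950) 435--439.

\bibitem{k} T. Kato, {\em Perturbation Theory for Linear Operators}, Springer, 1980.

\bibitem{nei} A.I. Neishtadt, The separation of motions in systems with rapidly
rotating phase, {\em J. Appl. Math. Mech.} {\bf 48} (1984) 133--139.

\bibitem{n} G. Nenciu, Linear adiabatic theory. Exponential estimates,
{\em Commun. Math. Phys.} {\bf 152} (1993) 479--496.

\bibitem{nr} G. Nenciu, G. Rasche, On the adiabatic theorem for nonself-adjoint
Hamiltonians, {\em J. Phys. A} {\bf 25} (1992) 5741--5751.

\bibitem{p} A. Pazy, {\em Semigroups of Linear Operators and Applications to Partial
Differential Equations}, Springer, 1983.

\bibitem{rota} G.-C. Rota, On models for linear operators,
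{\em Comm. Pure Appl. Math.} {\bf 13} (1960) 469--472.

\bibitem{sch} J. Schmid, Adiabatic theorems for general linear operators with
time-independent domains, arXiv:1804.11213. See also arXiv:1401.0089.

\bibitem{v} R.E. Vinograd, An improved estimate in the method of freezing,
{\em Proc. Amer. Math. Soc.} {\bf 89} (1983) 125--129.

\bibitem{w} W. Wasow, {\em Asymptotic Expansions for Ordinary Differential Equations},
Interscience, 1965.

\end{thebibliography}

\end{document}
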